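\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Wg}{\mathcal{W}}
\newcommand{\arrg}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wo}{\le_R}
\newcommand{\swo}{<_R}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sinks, Meets and Chambers in Weyl Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
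Heckenberger and Welker proved that the weak order of a Weyl groupoid with a
finite root system is an ortho-complemented lattice, that its open intervals are
contractible or homotopy spheres, and that its Coxeter complex is the
triangulation of a sphere given by a simplicial hyperplane arrangement. We derive
all of this from one statement: a convex set of roots directs some of the edges of
the Cayley graph, and each component of the resulting directed graph has exactly
one sink. The proof starts from the axioms of a root system. In particular, it
does not presuppose the length formula, which becomes another case of the same
statement.
\end{abstract}

\maketitle

\section{Introduction}

In a contragredient Lie superalgebra or a Nichols algebra, a simple reflection may
change the Cartan matrix. The symmetries of the root system then form a groupoid
rather than a group. Axioms for these Weyl groupoids were given by Heckenberger
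and Yamane \cite{HY} and recast in terms of Cartan schemes by Cuntz and
Heckenberger \cite{CH}. The exchange condition fails in this setting, so many of
the usual arguments for Coxeter groups do not apply.

Nevertheless, Heckenberger and Welker \cite{HW} extended Bj\"orner's results on
the weak order \cite{Bj84,BB} to Weyl groupoids with a finite root system. Their
main result has three parts. The morphisms with a fixed target form an
ortho-complemented lattice. The open intervals of this lattice are contractible or
homotopy spheres, according to an explicit rule. Finally, the Coxeter complex is
cut out on a sphere by a simplicial arrangement. Their proof rests on the length
formula \cite[Lemma~8]{HY}, which is obtained from a study of rank two and a
simultaneous induction on three statements. They go on to develop restrictions,
parabolic factorizations and longest elements. Meets then take two further
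inductions, and the ortho-complement and the chambers take one each.

A second route is to prove the third part first, and then to quote
Bj\"orner, Edelman and Ziegler \cite{BEZ} for the lattice property and Edelman and
Walker \cite{EW} for the intervals. It still requires the bijection between
morphisms and chambers, and it adds the theory of posets of regions. Dyer
\cite{Dy1} places the lattice property in the general framework of rootoids.
Gorelik, Hinich and Serganova \cite{GHS} give short proofs of a length formula and
of a covering by chambers for a wide class of graphs. However, they assume that a
vertex is determined by its positive roots, which for Weyl groupoids is the hard
part of the length formula.

In this paper we show that these separate arguments can be replaced by a single
one. Given a convex set $S$ of roots, allow a move from $w$ to $w\s_i$ whenever
$w(\al_i)\in S$. Proposition~\ref{pr:sink} says that the element at which one gets
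stuck does not depend on the moves chosen. Its proof is the only place where we
look at rank two. Everything else is a matter of choosing $S$:
\begin{center}
\begin{tabular}{l|l}
the set $S$ & what the sinks give\\ \hline
the negative of a positive system & the length formula\\
the positive roots in a parabolic subspace & longest elements\\
an intersection of inversion sets & meets\\
the roots that are negative on a vector $\lambda$ & the chambers around $\lambda$
\end{tabular}
\end{center}

The tools are classical. For Weyl groups and the last choice of $S$, the moves are
those of the numbers game of Mozes \cite{Mo}. Eriksson \cite{Er} derived the
convergence of that game from a polygon property, by an induction that goes back
to Newman \cite{Ne}, and we use the same induction. Related local arguments occur
in \cite{BEZ,Dy1,GHS}, and closed sets of roots describe meets in Coxeter groups
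in \cite{Dy2}. The determinant argument in rank two appears in
\cite[Sect.~4]{Cu}. Our contribution is to play the game with an arbitrary convex
set, directly on the morphisms and before anything is known about their lengths.

Section~\ref{sec:basics} contains the definitions and
Proposition~\ref{pr:sink}. In Section~\ref{sec:weak} we obtain the lattice
property, the topology of intervals and the ortho-complement
(Theorems~\ref{th:meet}, \ref{th:interval} and \ref{th:ortho}). The topological
step for intervals is Bj\"orner's, as in \cite{HW}. Section~\ref{sec:coxeter}
identifies the Coxeter complex (Theorem~\ref{th:complex}). The only result quoted
without proof is the standard Theorem~\ref{th:homotopy} on posets.

\section{Basic Concepts}\label{sec:basics}

\subsection{Weyl groupoids}

Let $I$ and $A$ be non-empty finite sets, and write $(\al_i)_{i\in I}$ for the
standard basis of $\ZZ^I\subseteq\RR^I$. A \emph{Cartan scheme} $\cC$ consists of
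maps $\rho_i:A\to A$ with $\rho_i^2=\id$ and generalized Cartan matrices
$(c^a_{ij})_{i,j\in I}$ with $c^a_{ij}=c^{\rho_i(a)}_{ij}$, for $a\in A$. The
\emph{simple reflection} $\s_i^a$ is the linear map
\[ \s_i^a(\al_j)=\al_j-c^a_{ij}\al_i\qquad (j\in I), \]
regarded as a morphism from $a$ to $\rho_i(a)$. It sends $\al_i$ to $-\al_i$,
changes only the $i$-th coordinate of a vector, and has determinant $-1$. Its
inverse is $\s_i^{\rho_i(a)}$. The \emph{Weyl groupoid} $\Wg=\Wg(\cC)$ has object
set $A$, and its morphisms are the composites of simple reflections. Two morphisms
are equal if they have the same source, the same target and the same linear map.
The \emph{length} $\ell(w)$ is the least number of simple reflections with
product $w$. We omit upper indices that are determined by the context.

A \emph{root system} of type $\cC$ is a family of sets $R^a\subseteq\ZZ^I$, $a\in
A$, such that for all $a\in A$ and all $i\ne j$ in $I$:
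\begin{enumerate}
\item[(R1)] $R^a=R^a_+\cup-R^a_+$, where $R^a_+=R^a\cap\NN_0^I$;
\item[(R2)] $R^a\cap\ZZ\al_i=\{\al_i,-\al_i\}$;
\item[(R3)] $\s_i^a(R^a)=R^{\rho_i(a)}$;
\item[(R4)] if $m^a_{ij}=|R^a\cap(\NN_0\al_i+\NN_0\al_j)|$ is finite, then
$(\rho_i\rho_j)^{m^a_{ij}}(a)=a$.
\end{enumerate}
(In rank one, (R1)--(R3) are imposed for the single index $i$.) Throughout the
paper we fix a root system in which every $R^a$ is finite. In \cite{HW} this is
the system of real roots. We also fix an object $a$ and put
\[ R=R^a,\qquad R_+=R^a_+,\qquad X=\bigsqcup_{b\in A}\Hom(b,a),\qquad \id=\id^a. \]

We make $X$ into a graph by joining $w$ and $w\s_i$ with an edge labeled $i$. This
graph is connected, and the distance from $u$ to $v$ is $\ell(u^{-1}v)$. For
$J\subseteq I$ let $\Wg_J$ be the subgroupoid generated by the simple reflections
with index in $J$. The \emph{coset} $w\Wg_J$ is then the set of elements reached
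from $w$ along edges with labels in $J$. For $w\in\Hom(b,a)$ put
\[ P(w)=w(R^b_+),\qquad V_J(w)=\mathrm{span}_\RR\{w(\al_j)\mid j\in J\}. \]

\begin{lemma}\label{le:basic}
Let $w\in X$, $i\in I$ and $J\subseteq I$.
\begin{enumerate}
\item $R$ is the disjoint union of $P(w)$ and $-P(w)$, and $P(w)$ consists of the
roots in the cone spanned by the basis $(w(\al_k))_{k\in I}$ of $\ZZ^I$.
\item $P(w\s_i)$ arises from $P(w)$ by replacing $w(\al_i)$ with $-w(\al_i)$.
\item If $v\in w\Wg_J$, then $v(\al_i)\equiv w(\al_i)$ modulo $V_J(w)$. Moreover
$V_J(v)=V_J(w)$, and $v(\al_i)\in V_J(w)$ if and only if $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (R1)--(R3). By (R2), a positive root other than $\al_i$ has
a positive coordinate outside $i$, which $\s_i$ does not change. Hence $\s_i$ and
its inverse preserve the property of being a positive root other than $\al_i$.
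This gives (2). Part (3) holds for $v=w\s_j$ with $j\in J$ by the definition of
$\s_j$, and follows in general by iteration.
\end{proof}

In view of (2), we say that the step from $w$ to $w\s_i$ \emph{crosses} the root
$w(\al_i)$. The reverse step crosses $-w(\al_i)$.

\subsection{Convex sets of roots}

\begin{definition}
A set $S\subseteq R$ is \emph{convex} if $S\cap-S=\emptyset$ and $S$ contains
every root in the cone spanned by $S$. For such a set, $\Gamma_S$ is the directed
graph on $X$ with an arrow $w\to w\s_i$ whenever $w(\al_i)\in S$. A \emph{sink} is
a vertex at which no arrow starts. \emph{Components} are taken without regard to
the direction of arrows.
\end{definition}

\begin{example}
The sets $P(w)$ and $-P(w)$ are convex, and so is the set of roots in an open
linear half-space. Convexity is preserved by intersecting with another convex set
or with a linear subspace.
\end{example}

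Let $S$ be convex. By Lemma~\ref{le:basic}(2), each arrow of $\Gamma_S$ lowers
$|S\cap P(w)|$ by exactly one. So every directed path can be extended until it
ends at a sink. We also note that
\begin{equation}\label{eq:span}
w(\al_j)\in S\ \text{ for all } j\in J\quad\Longrightarrow\quad
P(w)\cap V_J(w)=S\cap V_J(w).
\end{equation}
Indeed, convexity gives the inclusion $\subseteq$. Equality follows because the
left side contains one root of each pair $\pm\beta$ in $V_J(w)$, and the right
side contains at most one.

\begin{proposition}\label{pr:sink}
Let $S\subseteq R$ be convex. Then each component of $\Gamma_S$ has exactly one
sink, and a directed path leads to this sink from every vertex of the component.
\end{proposition}

\begin{proof}
\emph{Step 1. Two arrows $w\to w\s_i$ and $w\to w\s_j$, $i\neq j$, extend to
directed paths with a common end.}

Let $b$ be the source of $w$, and put $J=\{i,j\}$, $V=V_J(w)$ and $m=m^b_{ij}$. By
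\eqref{eq:span}, the set $T=S\cap V$ equals $P(w)\cap V$. So it has $m$ elements,
and $R\cap V=T\cup-T$. Start with the arrow labeled $i$, and follow arrows with
labels in $J$ for as long as possible. The labels alternate, since the reverse of
an arrow is not an arrow. By Lemma~\ref{le:basic}(3), every root crossed lies in
$T$, and at the end $x$ of the path both $x(\al_i)$ and $x(\al_j)$ lie in $-T$.
Thus $P(x)\cap V=-T$, by \eqref{eq:span} for the convex set $-S$. Hence the path
has exactly $m$ steps, and $P(x)=(P(w)\setminus T)\cup-T$. The same holds if we
start with the label $j$. The two ends
\[ x=w\underbrace{\s_i\s_j\s_i\cdots}_{m},\qquad
   y=w\underbrace{\s_j\s_i\s_j\cdots}_{m} \]
therefore satisfy $P(x)=P(y)$, and they have the same source by (R4).

The bases $(x(\al_k))_{k\in I}$ and $(y(\al_k))_{k\in I}$ of $\ZZ^I$ span the same
cone, so they differ by a permutation of $I$. This permutation fixes every
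$k\notin J$, because $x(\al_k)\equiv w(\al_k)\equiv y(\al_k)$ modulo $V$ for all
$k$. It is even, because $\det x=\det y$. So it is the identity, and $x=y$.

\emph{Step 2. From each $w\in X$ only one sink $\pi(w)$ can be reached by a
directed path.}

We use induction on $|S\cap P(w)|$. The claim is clear if $w$ is a sink. Otherwise
let two paths to sinks begin with $w\to w'$ and $w\to w''$. By induction they end
at $\pi(w')$ and $\pi(w'')$. By Step~1 some $x$ can be reached from both $w'$ and
$w''$, and so $\pi(w')=\pi(x)=\pi(w'')$.

The map $\pi$ takes the same value at both ends of an arrow, so it is constant on
components. Since it fixes every sink, the proposition follows.
\end{proof}

\subsection{Geometric Combinatorics}

Topological statements about a finite poset refer to the simplicial complex of its
chains. A poset with a greatest element is a cone, and hence contractible. The
non-empty proper subsets of an $n$-element set, $n\ge1$, give the barycentric
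subdivision of the boundary of a simplex. This is a sphere of dimension $n-2$,
where the $(-1)$-sphere is the empty set.

\begin{theorem}[{\cite[Cor.~10.12]{Bj95}}]\label{th:homotopy}
If $f$ is an order-preserving map from a finite poset $Q$ to itself with
$f(q)\le q$ for all $q\in Q$, then $Q$ is homotopy equivalent to $f(Q)$.
\end{theorem}

\section{Weak Order}\label{sec:weak}

The \emph{weak order} on $X$ is given by $u\wo v$ if and only if
$\ell(u)+\ell(u^{-1}v)=\ell(v)$. The \emph{inversion set} of $w\in X$ is the
convex set $N(w)=R_+\cap-P(w)=R_+\setminus P(w)$. By Lemma~\ref{le:basic}(1),
\begin{equation}\label{eq:PN}
P(u)\setminus P(v)=\bigl(N(v)\setminus N(u)\bigr)\cup-\bigl(N(u)\setminus
N(v)\bigr).
\end{equation}

\begin{proposition}\label{pr:length}
Let $u,v\in X$ and $J\subseteq I$.
\begin{enumerate}
\item $\ell(u^{-1}v)=|P(u)\setminus P(v)|$, and every shortest path from $u$ to
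$v$ crosses exactly the roots in $P(u)\setminus P(v)$. In particular, $N(u)=N(v)$
implies $u=v$, and $X$ is finite.
\item $u\wo v$ if and only if $N(u)\subseteq N(v)$.
\item $v\in u\Wg_J$ if and only if $P(u)\setminus P(v)\subseteq V_J(u)$. In this
case every shortest path from $u$ to $v$ has all its labels in $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $S=-P(v)$. Every edge of $X$ is an arrow in one direction, so $\Gamma_S$
is connected, and $v$ is a sink. By Proposition~\ref{pr:sink} there is a directed
path from $u$ to $v$. It has $|S\cap P(u)|=|P(u)\setminus P(v)|$ steps. On the
other hand, by Lemma~\ref{le:basic}(2), every path from $u$ to $v$ must cross all
roots in $P(u)\setminus P(v)$.

(2) By (1) and \eqref{eq:PN} we have
$\ell(u)+\ell(u^{-1}v)-\ell(v)=2\,|N(u)\setminus N(v)|$.

(3) By Lemma~\ref{le:basic}(3), a path starting at $u$ has all its labels in $J$
if and only if it crosses only roots in $V_J(u)$. Now apply the last sentence of
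the proof of (1), and (1) itself.
\end{proof}

If $S\subseteq R_+$ is convex, then an arrow of $\Gamma_S$ adds one element of $S$
to the inversion set. So the arrows of $\Gamma_S$ go up in the weak order, and
\emph{the sink of a component is its greatest element}. Likewise, the sink of a
component of $\Gamma_{-S}$ is its least element. For $w\in X$ let
\[ I_L(w)=\{i\in I\mid \al_i\in N(w)\}=\{i\in I\mid \id\,\s_i\wo w\} \]
be the set of left descents. It is non-empty unless $w=\id$.

\begin{lemma}\label{le:longest}
Let $J\subseteq I$ and $w\in X$. The coset $w\Wg_J$ has a least and a greatest
element. The greatest element $w_J$ of $\id\,\Wg_J$ has inversion set
$R_+\cap V_J(\id)$. Hence $I_L(w_J)=J$, and $w_J\wo w$ if and only if
$J\subseteq I_L(w)$.
\end{lemma}

\begin{proof}
Take $S=R_+\cap V_J(w)$. By Lemma~\ref{le:basic}(3), an edge at an element of
$w\Wg_J$ is an arrow of $\Gamma_S$, in one direction or the other, exactly when
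its label lies in $J$. So the coset is a component of $\Gamma_S$ and of
$\Gamma_{-S}$. This proves the first claim.

Now let $S=R_+\cap V_J(\id)$. Since $w_J$ is reached from $\id$ by arrows,
$N(w_J)\subseteq S$. Since it is a sink, $w_J(\al_j)\in-S$ for all $j\in J$, so
$-S\subseteq P(w_J)$ by \eqref{eq:span}. Thus $N(w_J)=S$. Finally, the convex set
$N(w)$ contains $S$ if and only if it contains $\al_j$ for all $j\in J$.
\end{proof}

\begin{theorem}\label{th:meet}
Every non-empty subset $U$ of $X$ has a meet. Moreover, $X$ is a lattice.
\end{theorem}

\begin{proof}
Take $S=\bigcap_{u\in U}N(u)$. The set of lower bounds of $U$ is
$L=\{w\mid N(w)\subseteq S\}$. An arrow of $\Gamma_S$ has both ends in $L$ or
neither. A shortest path from $\id$ to $w\in L$ crosses only roots in
$N(w)\subseteq S$, so it consists of arrows. Hence $L$ is a component of
$\Gamma_S$, and its sink is the meet of $U$. Since $X$ has the greatest element
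$w_I$, the join of $U$ is the meet of its upper bounds.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pr:sink} needs only that the sets $S\cap P(w)$ are
finite. For the sets $S$ used in Proposition~\ref{pr:length} and
Theorem~\ref{th:meet} this holds even if $R$ is infinite, since $P(u)\setminus
P(v)$ is always finite. So the same proof shows that $X$ is a complete meet
semilattice for every root system, as stated in \cite[Rem.~3.11]{HW}.
\end{remark}

\begin{theorem}\label{th:interval}
Let $u\swo v$ in $X$ and let $b$ be the source of $u$. Form $J=I_L(u^{-1}v)$ and
$w_J$ at the object $b$. If $u^{-1}v=w_J$, then the open interval $(u,v)$ is
homotopy equivalent to a sphere of dimension $|J|-2$. Otherwise it is
contractible.
\end{theorem}

\begin{proof}
For $w\in X$ we have $u(N(u^{-1}w))=P(u)\setminus P(w)$. By \eqref{eq:PN}, this
set is contained in $P(u)\setminus P(v)=N(v)\setminus N(u)$ if and only if
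$w\in[u,v]$, and then it equals $N(w)\setminus N(u)$. So $w\mapsto u^{-1}w$ is an
isomorphism from $[u,v]$ to $[\id^b,u^{-1}v]$, and we may assume that $u=\id$.

By Lemma~\ref{le:longest}, the map $K\mapsto w_K$ embeds the poset of subsets of
$I$ in $X$. The map $f(w)=w_{I_L(w)}$ preserves order, fixes every $w_K$, and
satisfies $\id\swo f(w)\wo w$ for $w\ne\id$. By Theorem~\ref{th:homotopy}, the
interval $(\id,v)$ is homotopy equivalent to its image
\[ \{w_K\mid \emptyset\ne K\subseteq J,\ w_K\ne v\}. \]
If $v=w_J$, this is the poset of non-empty proper subsets of $J$. Otherwise it has
the greatest element $w_J$.
\end{proof}

For $w\in X$ put $w^\perp=ww_I$, where $w_I$ is formed at the source of $w$.

\begin{theorem}\label{th:ortho}
The map $w\mapsto w^\perp$ is an order-reversing involution of $X$ with
$w\wedge w^\perp=\id$ and $w\vee w^\perp=w_I$. That is, the lattice $X$ is
ortho-complemented.
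\end{theorem}

\begin{proof}
By Lemma~\ref{le:longest}, $w_I$ maps the positive roots onto the negative roots.
Hence $P(w^\perp)=-P(w)$ and $N(w^\perp)=R_+\setminus N(w)$. Since the weak order
is inclusion of inversion sets, all claims follow.
\end{proof}

The formula of \cite[Thm.~3.21]{HW} for the letters of a meet also follows. Let
$J(w)$ be the set of indices in a shortest expression of $w$. By
Proposition~\ref{pr:length}(3), it is the smallest $J$ with $w\in\Wg_J$.

\begin{corollary}
For all $u,v\in X$ we have $J(u)\cup J(v)=J(u\wedge v)\cup J(u^{-1}v)$.
\end{corollary}

\begin{proof}
Let $K\subseteq I$. We must show that $u,v\in\id\,\Wg_K$ if and only if
$u\wedge v\in\id\,\Wg_K$ and $u\Wg_K=v\Wg_K$. The set
$\id\,\Wg_K=\{w\mid N(w)\subseteq V_K(\id)\}$ is closed downwards, which gives one
implication. Conversely, the least element of $u\Wg_K=v\Wg_K$ lies below
$u\wedge v$, hence in $\id\,\Wg_K$. So the three cosets coincide.
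\end{proof}

\section{Coxeter Complex}\label{sec:coxeter}

\begin{definition}
The \emph{Coxeter complex} $\Delta^a_\cC$ is the simplicial complex whose vertices
are the cosets $w\Wg_J$ with $w\in X$ and $|J|=|I|-1$. A non-empty set of vertices
is a simplex if these cosets have a common element.
\end{definition}

Fix any scalar product on $\RR^I$, and let $\arrg^a_\cC$ be the arrangement of
hyperplanes orthogonal to the roots in $R$. Two vectors $\lambda,\mu$ lie in the
same \emph{face} of $\arrg^a_\cC$ if $(\lambda,\beta)$ and $(\mu,\beta)$ have the
same sign in $\{+,0,-\}$ for all $\beta\in R$. For $w\in X$ and $J\subseteq I$ put
\[ F^w_J=\{\lambda\in\RR^I\mid (\lambda,w(\al_j))=0\text{ for }j\in J,\
(\lambda,w(\al_i))>0\text{ for }i\in I\setminus J\}. \]
This is a relatively open simplicial cone of dimension $|I|-|J|$, and its closure
is the union of the $F^w_K$ with $K\supseteq J$. On $F^w_J$, a root in $P(w)$
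vanishes if it lies in $V_J(w)$ and is positive otherwise. As $F^w_J$ is itself
defined by signs of roots, it is a face. For $\lambda\in\RR^I$ let
\[ X_\lambda=\{w\in X\mid\lambda\in\overline{F^w_\emptyset}\}
=\{w\in X\mid(\lambda,\beta)\ge0\text{ for all }\beta\in P(w)\}. \]

\begin{lemma}\label{le:star}
Every $\lambda\in\RR^I$ lies in some $F^w_J$. If $\lambda\in F^w_J$, then
$X_\lambda=w\Wg_J$ and $J=\{i\in I\mid w\s_i\in X_\lambda\}$.
\end{lemma}

\begin{proof}
Take $S=\{\beta\in R\mid(\lambda,\beta)<0\}$. The sinks of $\Gamma_S$ are the
elements of $X_\lambda$, so $X_\lambda\ne\emptyset$. This proves the first claim.

Let $\lambda\in F^w_J$. If $v\in w\Wg_J$, then
$(\lambda,v(\al_i))=(\lambda,w(\al_i))\geq0$ for all $i$ by
Lemma~\ref{le:basic}(3), so $v\in X_\lambda$. Conversely, let $v\in X_\lambda$.
The roots in $P(w)\cap-P(v)$ vanish on $\lambda$, so they lie in $V_J(w)$. Hence
$v\in w\Wg_J$ by Proposition~\ref{pr:length}(3). Finally, for $i\notin J$ we have
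$(\lambda,w\s_i(\al_i))<0$, so $w\s_i\notin X_\lambda$.
\end{proof}

\begin{theorem}\label{th:complex}
The faces of $\arrg^a_\cC$ are the cones $F^w_J$, and $F^w_J\mapsto w\Wg_J$ is a
bijection from faces to cosets. We have $F^v_J\subseteq\overline{F^w_K}$ if and
only if $v\Wg_J\supseteq w\Wg_K$. The arrangement $\arrg^a_\cC$ is simplicial, and
the triangulation that it induces on the unit sphere of $\RR^I$ is isomorphic to
$\Delta^a_\cC$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:star} the faces $F^w_J$ cover $\RR^I$, so there are no other
faces. In particular, the arrangement is simplicial and triangulates the unit
sphere.

By the same lemma, the coset $w\Wg_J$ equals $X_\lambda$ for any $\lambda\in
F^w_J$, so it depends only on the face. It also determines the face: for any
$w\in X_\lambda$, the face containing $\lambda$ is $F^w_J$ with
$J=\{i\mid w\s_i\in X_\lambda\}$. This gives the bijection. Moreover, for
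$\lambda\in F^v_J$ the condition $\lambda\in\overline{F^w_K}$ means that $w\in
X_\lambda$ and $w\s_k\in X_\lambda$ for all $k\in K$. Since $X_\lambda=v\Wg_J$,
this is equivalent to $v\Wg_J\supseteq w\Wg_K$.

Under the bijection, the rays of $\arrg^a_\cC$ correspond to the vertices of
$\Delta^a_\cC$. A set of rays spans a face if and only if all of them lie in one
closed chamber $\overline{F^w_\emptyset}$, that is, if and only if all the
corresponding cosets contain one element $w$. This is the condition that defines
the simplices of $\Delta^a_\cC$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj84} A.~Bj\"orner, \emph{Orderings of Coxeter groups}, Contemp. Math.
\textbf{34} (1984), 175--195.

\bibitem{Bj95} A.~Bj\"orner, \emph{Topological methods}, Handbook of
Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups},
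Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BEZ} A.~Bj\"orner, P.~H. Edelman and G.~M. Ziegler, \emph{Hyperplane
arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990),
263--288.

\bibitem{Cu} M.~Cuntz, \emph{Crystallographic arrangements: Weyl groupoids and
simplicial arrangements}, Bull. London Math. Soc. \textbf{43} (2011), 734--744;
arXiv:1006.1997.

\bibitem{CH} M.~Cuntz and I.~Heckenberger, \emph{Weyl groupoids with at most three
objects}, J. Pure Appl. Algebra \textbf{213} (2009), 1112--1128.

\bibitem{Dy1} M.~Dyer, \emph{Groupoids, root systems and weak order I, II},
arXiv:1110.3217 and arXiv:1110.3657.

\bibitem{Dy2} M.~Dyer, \emph{On the weak order of Coxeter groups}, Canad. J. Math.
\textbf{71} (2019), 299--336; arXiv:1108.5557.

\bibitem{EW} P.~H. Edelman and J.~W. Walker, \emph{The homotopy type of hyperplane
posets}, Proc. Amer. Math. Soc. \textbf{94} (1985), 221--225.

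\bibitem{Er} K.~Eriksson, \emph{Strong convergence and a game of numbers},
European J. Combin. \textbf{17} (1996), 379--390.

\bibitem{GHS} M.~Gorelik, V.~Hinich and V.~Serganova, \emph{Matsumoto theorem for
skeleta}, arXiv:2310.13507.

\bibitem{HW} I.~Heckenberger and V.~Welker, \emph{Geometric combinatorics of Weyl
groupoids}, J. Algebraic Combin. \textbf{34} (2011), 115--139. Numbering as in
arXiv:1003.3231.

\bibitem{HY} I.~Heckenberger and H.~Yamane, \emph{A generalization of Coxeter
groups, root systems, and Matsumoto's theorem}, Math. Z. \textbf{259} (2008),
255--276.

\bibitem{Mo} S.~Mozes, \emph{Reflection processes on graphs and Weyl groups}, J.
Combin. Theory Ser. A \textbf{53} (1990), 128--142.

\bibitem{Ne} M.~H.~A. Newman, \emph{On theories with a combinatorial definition of
``equivalence''}, Ann. of Math. \textbf{43} (1942), 223--243.

\end{thebibliography}

\end{document}
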